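\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{discussion}{Discussion}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{The Maximizers in Marton's Inner Bound:\\ All Forbidden Patterns and Sharp Cardinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximizers of $I(U;Y)+I(V;Z)-I(U;V)$ at a fixed input distribution, which is the inner optimization in Marton's sum-rate. Gohari, El Gamal and Anantharam showed that the table of the mapping $X=\xi(U,V)$ must satisfy a profile condition that excludes the XOR pattern. We sharpen their theorem and prove a converse: a table can occur inside a maximizer if and only if it satisfies the profile condition. The same holds for the maximizers of Marton's sum-rate. We then show that, for every input alphabet size $n\ge3$, there are a channel and an input distribution for which every maximizer has $|\cU|\ge n$ and $|\cV|\ge n$. Thus the bounds $|\cU|,|\cV|\le|\cX|$ are simultaneously tight, and the saving given by the binary inequality of Nair, Wang and Geng is available for no larger alphabet.
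\end{abstract}

\section{Introduction}
Consider a two-receiver broadcast channel $q(y,z|x)$ with finite alphabets. For $(U,V)\to X\to(Y,Z)$, put
\[
J=I(U;Y)+I(V;Z)-I(U;V),\qquad T(p)=\max_{p(u,v|x)}J ,
\]
where $X\sim p$ and the auxiliary alphabets are arbitrary finite sets. The sum-rate of Marton's inner bound \cite{Marton} is
\begin{equation}\label{eq:sum}
\max_{p(u,v,w,x)}\ \min\{I(W;Y),I(W;Z)\}+I(U;Y|W)+I(V;Z|W)-I(U;V|W).
\end{equation}
Replacing the minimum by $\lambda I(W;Y)+(1-\lambda)I(W;Z)$ gives an expression $J_\lambda$, whose maximum we denote by $T_\lambda$. In a maximizer of \eqref{eq:sum} or of $J_\lambda$, each $p(u,v,x|w)$ attains $T(p(x|w))$.

Gohari and Anantharam \cite{GA} proved that $T(p)$ is attained with $|\cU|,|\cV|\le|\cX|$ and with $X$ a function $\xi(U,V)$. For binary inputs, Nair, Wang and Geng \cite{NWG} proved that
\begin{equation}\label{eq:binary}
T(p)=\max\{I(X;Y),I(X;Z)\},
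\end{equation}
by ruling out the XOR and AND mappings. Gohari, El Gamal and Anantharam \cite{GEA} asked for the right extension of \eqref{eq:binary} to larger alphabets. Their Theorem~1 extends the XOR case, through a condition on the row and column profiles of the table of $\xi$. The AND case was extended in \cite{GNA}: a maximizer cannot have an entire row and an entire column filled with the same symbol. We address two questions that these results leave open.

\emph{Which patterns are forbidden?} Gohari, Liu and Nair \cite{GLN} conjectured that one may always take $I(U;V|W,X)=0$, so that each input symbol occupies a rectangle of the table. Liu and Huang \cite{LH} disproved this with computer-certified ternary examples having the table $\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$. An example with this table then led to a proof that Marton's bound is not always tight \cite{HLL}. We determine all the tables that can occur inside a maximizer: they are exactly those allowed by the profile condition of \cite{GEA}.

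\emph{How large must the auxiliary alphabets be?} Anantharam, Gohari and Nair \cite{AGN} showed that $|\cU|+|\cV|\le|\cX|+1$ suffices when $J-\lambda H(Y)-(1-\lambda)H(Z)$, plus a linear function of $p(x)$, is maximized over $p(x)$ as well. For $|\cX|=2$, the same bound at each fixed $p(x)$ is precisely \eqref{eq:binary}. It is therefore a natural candidate for the extension sought in \cite{GEA}. We show that it fails for every $|\cX|\ge3$, and that the correct bound on $|\cU|+|\cV|$ is $2|\cX|$.

Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them. One calculation is deferred to the appendix.

\section{Main Results}\label{sec:main}
Logarithms are natural. Values of $U$ are called \emph{rows} and values of $V$ \emph{columns}; only those of positive probability are counted.

\begin{definition}
A channel is \emph{regular} if $q(y|x)>0$ and $q(z|x)>0$ for all $x,y,z$, and any two inputs differ in $q(y|x)$ or in $q(z|x)$.
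\end{definition}
This is the hypothesis of \cite[Theorem~1]{GEA}. Regular channels are dense when the outputs have at least two letters.

\subsection{The patterns that occur in a maximizer}
\begin{definition}
A table $\xi:A\times B\to S$ is \emph{additive} if there are functions $a_i,b_j:S\to\mathbb R$ such that, for all $i\in A$ and $j\in B$, the symbol $\xi(i,j)$ is the only maximizer of $a_i+b_j$.
\end{definition}
The term comes from discrete tomography \cite{FLRS}; see \cite{HST} for a use of related ideas with independent signals. Subtables of additive tables are additive.

The \emph{profile} of a table lists how often each symbol appears in each row and in each column. The profile condition of \cite{GEA} says that the profile of $\xi$ is not a convex combination of profiles of other tables on $A\times B$. This is equivalent to additivity. Indeed, $\sum_{i,j}(a_i+b_j)(\xi'(i,j))$ is the general linear function of the profile of $\xi'$. It is maximized only by $\xi'=\xi$ exactly when $\xi(i,j)$ is the only maximizer in every cell, so the equivalence follows from the separating hyperplane theorem.

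We first sharpen \cite[Theorem~1]{GEA}.
\begin{theorem}\label{thm:nec}
Take a regular channel, a pmf $p(x)>0$, and any $p(u,v|x)$ attaining $T(p)$. Then $p(u,v)>0$ for every row $u$ and column $v$, and $X$ is a function $\xi(U,V)$. Moreover, with
\[
f_u(x)=\sum_y q(y|x)\log p(u,y),\qquad g_v(x)=\sum_z q(z|x)\log p(v,z),
\]
there is a function $h$ such that
\begin{equation}\label{eq:kkt}
\log p(u,v)\ge f_u(x)+g_v(x)+h(x),\quad\text{with equality if and only if }x=\xi(u,v).
\end{equation}
\end{theorem}
What is added to \cite{GEA} is that determinism is not assumed and that the equality case is unique. Uniqueness gives the profile condition at once. Determinism was proved in \cite{LH} for the problem in which $p(x)$ is free.

We say that a maximizer \emph{contains} a table if that table is obtained, up to renaming symbols, by selecting some of its rows and columns. When $W$ is present, this is required for some value $w$. Our first main result is the following.

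\begin{theorem}\label{thm:tables}
Let $\xi:A\times B\to S$ be a table and let $0<\lambda<1$.
\begin{itemize}
\item[(a)] If $\xi$ is not additive, then for no regular channel does a maximizer for $T(p)$, for $T_\lambda$, or for the sum-rate \eqref{eq:sum} contain $\xi$.
\item[(b)] If $\xi$ is additive, there are a regular channel with $|S|+|A|+|B|+1$ inputs and a pmf $p$ such that every maximizer for $T(p)$, for $T_\lambda$, and for the sum-rate \eqref{eq:sum} contains $\xi$.
\end{itemize}
\end{theorem}

\begin{discussion}
Every restriction on subtables that is valid for all regular channels is thus a consequence of the profile condition.

For example, the AND table is additive: take $a_i(s)=is$ and $b_j(s)=(j-\frac32)s$ for $i,j,s\in\{0,1\}$. So the exclusion in \cite{GNA} cannot be extended from entire rows and columns to $2\times2$ subtables. In a maximizer containing AND, some symbol does not occupy a rectangle. Since all cells have positive probability, this forces $I(U;V|W,X)>0$, which recovers the failure of Markovity without numerical computation.

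The range of $\lambda$ in (b) cannot be enlarged. We have $J_1\le I(UW;Y)+I(X;Z|UW)$, so $T_1$ is always attained with $U$ constant, and symmetrically for $T_0$.
\end{discussion}

\subsection{Cardinalities at a fixed input distribution}
Our second main result is the following.
\begin{theorem}\label{thm:card}
For every $n\ge3$ there are a regular channel with $n$ inputs and a pmf $p$ such that every maximizer for $T(p)$ has at least $n$ rows and at least $n$ columns.
\end{theorem}

\begin{discussion}
Together with \cite{GA} and \eqref{eq:binary}, this determines the smallest bound on $|\cU|+|\cV|$ that suffices to compute $T(p)$ for all channels with $n$ inputs. It is $3$ for $n=2$ and $2n$ for every $n\ge3$. In particular, the maximization over $p(x)$ in \cite{AGN} is essential. Theorem~\ref{thm:card} concerns $T(p)$ and does not affect their bound for $T_\lambda$.

For $n=3$ the channel is explicit up to one small parameter, and the optimal table is
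\begin{equation}\label{eq:cyc}
\begin{pmatrix}0&1&0\\1&1&2\\0&2&2\end{pmatrix},
\qquad\text{that is,}\quad \xi(x,x)=x,\quad \xi(x,x+1)=\xi(x+1,x)=x+1\pmod 3 .
\end{equation}
For $n\ge4$ the channel comes from a compactness argument, and we give no bound on its output alphabets. We also note that Theorem~\ref{thm:tables} classifies subtables; we do not classify the tables that occur as entire maximizers.
\end{discussion}

\section{Proofs}\label{sec:proofs}
We begin with three tools.

\emph{Deleting rows and columns} \cite{GA}. If $\E[\phi(U)|X]=0$, the perturbation $p(u,v,x)(1+\epsilon\phi(u))$ preserves $p(x)$. Along it,
\[
J=H(Y)+H(Z)+[H(V|U)-H(Y|U)]-H(VZ)
\]
is convex in $\epsilon$, because the bracket is linear. At a maximizer it is therefore constant. A nonzero $\phi$ exists whenever there are more than $|\cX|$ rows, and we can then move $\epsilon$ until a row disappears. Hence every maximizer can be turned into one with at most $|\cX|$ rows and $|\cX|$ columns by deleting some of them and reweighting the rest.

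\emph{Combining objectives.} Fix a pmf $P^*$ and a closed set $\cB$ of pmfs on a finite set. Say that a continuous function $K$ \emph{separates on} a compact set $\cF\ni P^*$ if $K(P^*)>K(P)$ for all $P\in\cF\cap\cB$. This property survives small uniform changes of $K$ on $\cF$.

\begin{lemma}\label{lem:lex}
Let $G$ and $K$ be continuous on $\cF$. Suppose that $P^*$ maximizes $G$ on $\cF$ and that $K$ separates on the set of maximizers of $G$. If $K_\epsilon\to K$ uniformly on $\cF$, then $G+\epsilon K_\epsilon$ separates on $\cF$ for all small $\epsilon>0$.
\end{lemma}
\begin{proof}
Otherwise, along a sequence $\epsilon\to0$, there are $P_\epsilon\in\cF\cap\cB$ with $(G+\epsilon K_\epsilon)(P_\epsilon)\ge(G+\epsilon K_\epsilon)(P^*)$. Then $K_\epsilon(P_\epsilon)\ge K_\epsilon(P^*)$ and $G(P_\epsilon)\to G(P^*)$. A limit point of $P_\epsilon$ contradicts the hypothesis.
\end{proof}

\emph{Building channels.} If an independent state known to both receivers selects one of several channels, then $J$, $J_\lambda$, $I(U;Y)$ and $I(V;Z)$ are the corresponding averages. Such mixtures are also used in \cite{HLL}. We need two kinds of weak channels, with a small parameter $\kappa$.

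For $\sigma:\cX\to\mathbb R^d$, let $Y'=(i,\pm)$ with probability $(1\pm\kappa\sqrt{2d}\,\sigma_i(x))/(2d)$. For any $U\to X\to Y'$, Taylor expansion gives
\begin{equation}\label{eq:quad}
I(U;Y')=\kappa^2\big(\E\|\E[\sigma(X)|U]\|^2-\|\E\sigma(X)\|^2\big)+O(\kappa^4).
\end{equation}
For a linear form $\ell(t)=\sum_x\ell_xt(x)$ with $\ell_x\ge0$, let $Y'$ be binary with $\Pr(Y'=1|x)=\kappa\ell_x$. Writing $t_U=p(\cdot|U)$ and $\psi(s)=s\log s$, we get
\begin{equation}\label{eq:pois}
I(U;Y')=\kappa\big(\E\,\psi(\ell(t_U))-\psi(\ell(p))\big)+O(\kappa^2).
\end{equation}
Both error terms are uniform in the law of $(U,X)$.

\subsection{Proof of Theorem \ref{thm:nec}}
Up to a constant, $J=H(UV)-H(UY)-H(VZ)$. The first two steps follow \cite{GEA}.

All $p(u,y)$ and $p(v,z)$ are positive. Moving mass $\epsilon$ into an empty cell $(u,v)$, without changing its input symbol, would therefore increase $J$ by $\epsilon\log(1/\epsilon)+O(\epsilon)$. So all $p(u,v)$ are positive.

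The derivative of $H(UV)-H(UY)-H(VZ)$ in $p(u,v,x)$ is $1+f_u(x)+g_v(x)-\log p(u,v)$. For fixed $x$, it must take its largest value, call it $1-h(x)$, wherever $p(u,v,x)>0$. This gives the inequality in \eqref{eq:kkt}, with equality on the support.

It remains to show that equality holds for only one $x$ in each cell. Suppose that $p(u,v_0,x_0)>0$ and that equality also holds at $(u,v_0,x_1)$, with $x_1\ne x_0$. By symmetry, assume that $q(y|x_0)\ne q(y|x_1)$ for some $y$.

Let $m(v,x)$ be obtained from $p(u,v,x)$ by moving the mass at $(v_0,x_0)$ to $(v_0,x_1)$. Write $m(v)=p(u,v)$ and $m(x)$ for its marginals, and $m(y)=\sum_xm(x)q(y|x)$. Add a new row with masses $\epsilon m(v,x)$. To preserve $p(x)$, subtract $\epsilon m(x)$ from a triple $(u',v',x)$ of positive probability, for each $x$. The terms of order $\epsilon\log\epsilon$ in $H(UV)-H(UY)$ cancel, and the derivative of $J$ at $\epsilon=0^+$ is
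\[
-\sum_vm(v)\log p(u,v)+\sum_ym(y)\log m(y)+\sum_{v,x}m(v,x)\big(g_v(x)+h(x)\big).
\]
On the support of $m$ we have $g_v(x)+h(x)=\log p(u,v)-f_u(x)$. So the derivative equals
\[
\sum_ym(y)\log\frac{m(y)}{p(u,y)} .
\]
This is positive, since $m(y)$ and $p(u,y)$ are different measures with the same total mass. This contradicts maximality. \hfill$\blacksquare$

\begin{corollary}\label{cor:merge}
In Theorem~\ref{thm:nec}, let $U_0=p(\cdot|U)$ and $V_0=p(\cdot|V)$ be the posterior distributions of $X$. Then $p(u,v,x)=p(u_0,v_0,x)\,p(u|u_0)\,p(v|v_0)$, and $(U_0,V_0)$ is also a maximizer.
\end{corollary}
\begin{proof}
Subtract $\log p(u)p(v)$ from both sides of \eqref{eq:kkt}. This shows that $\xi(u,v)$ and $p(u,v)/(p(u)p(v))$ depend only on the two posteriors. The factorization follows, and it implies that $J$ is the same for $(U,V)$ and $(U_0,V_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tables}}
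Part (a) follows from Theorem~\ref{thm:nec} with $a_u=f_u+h$ and $b_v=g_v$. We apply it to each $p(u,v,x|w)$, after discarding inputs of probability zero.

For part (b), let $a_i,b_j$ witness the additivity of $\xi$. The input alphabet is
\[
\cX=\{o\}\cup\{r_i:i\in A\}\cup\{c_j:j\in B\}\cup S .
\]
Let $(Y_0,Z_0)$ equal $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$ on these four parts, respectively.

Let $\cP$ be the set of pmfs $p(u,v,w,x)$ on fixed alphabets with $|\cU|=|\cV|=|\cX|$ and $|\mathcal W|=|\cX|+1$. Define $P^*\in\cP$ as follows. The variable $W$ is constant and $U,V$ are independent. The variable $U$ equals $*$ with probability $1/2$ and is otherwise uniform on $A$, and $V$ is defined likewise on $B$. The input is $o$, $r_i$, $c_j$ or $\xi(i,j)$ according as $(U,V)$ is $(*,*)$, $(i,*)$, $(*,j)$ or $(i,j)$.

Let $\cB\subset\cP$ be the complement of the open set of pmfs for which there are $w$, distinct $u_i$, and distinct $v_j$ with
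\[
p(u_i,v_j,w,\xi(i,j))>\tfrac12\,p(u_i,v_j,w)\qquad\text{for all }i,j .
\]
We construct a channel for which $J_\lambda$ separates on $\cP$.

\emph{Step 1: forcing independence.} For the channel $(Y_0,Z_0)$, the expression $J_\lambda$ equals
\begin{align*}
J^0={}&\lambda H(Y_0)+(1-\lambda)H(Y_0|W)+(1-\lambda)H(Z_0)+\lambda H(Z_0|W)\\
&-H(Y_0|UW)-H(Z_0|VW)-I(U;V|W)\ \le\ 2\log2 .
\end{align*}
Let $\cF\ni P^*$ be the set on which equality holds. It is described by the following conditions, given each value of $W$: the variables $U$ and $V$ are independent, $Y_0$ is a uniform bit determined by $U$, and $Z_0$ is a uniform bit determined by $V$.

\emph{Step 2: forcing the rows, the columns and the table.} Let $e_i$ be the unit vectors of $\mathbb R^A$ and $\pi$ their average. For $\gamma\ge0$, set
\[
\sigma(r_i)=e_i,\qquad \sigma(o)=-\pi,\qquad \sigma(c_j)=0,\qquad \sigma(s)=\gamma\,(a_i(s))_{i\in A}\quad(s\in S).
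\]
Let $Y'$ be the channel in \eqref{eq:quad}. As $\kappa\to0$, the quantity $\kappa^{-2}[\lambda I(W;Y')+I(U;Y'|W)]$ converges uniformly to
\[
Q_Y=\E\|\E[\sigma|U,W]\|^2-(1-\lambda)\E\|\E[\sigma|W]\|^2-\lambda\|\E\sigma\|^2 .
\]
Define $Z'$ and $Q_Z$ symmetrically, using $c_j$ and $b_j$ and exchanging $\lambda$ with $1-\lambda$. Write $Q_Y+Q_Z=G_1+\gamma G_2+\gamma^2G_3$.

Take a pmf in $\cF$ and put $\gamma=0$. On $\{Y_0=0\}$ we have $\E[\sigma|U,W]=-\pi/2$. On $\{Y_0=1\}$ we have $\E[\sigma|U,W]=\mu/2$, where $\mu$ is the law of the index $i$ in $X=r_i$, given $U$, $W$ and $Z_0=0$. Also
\[
\E[\sigma|W]=\tfrac14\big(\E[\mu|W,Y_0=1]-\pi\big).
\]
So $Q_Y$ is largest exactly when $\mu=e_{\hat U}$ for an index $\hat U$ that is determined by $(U,W)$ and is uniform given $W$ and $Y_0=1$. The same holds for $Q_Z$, with an index $\hat V$. The pmf $P^*$ meets both conditions, so they describe the maximizers of $G_1$ on $\cF$.

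At such a maximizer, $\E[\sigma|W]=0$ when $\gamma=0$. Hence only the first terms of $Q_Y$ and $Q_Z$ contribute to $G_2$, and
\[
G_2=\E\big[(a_{\hat U}(X)+b_{\hat V}(X))\,\mathbf 1\{X\in S\}\big].
\]
Given $W$, the event $\{X\in S\}$ has probability $1/4$, and on it $(\hat U,\hat V)$ is uniform on $A\times B$. By additivity, $G_2$ is largest exactly when $X=\xi(\hat U,\hat V)$ on this event. This holds for $P^*$, and every pmf for which it holds lies outside $\cB$. So $G_2$ separates on the set of maximizers of $G_1$.

\emph{Step 3: assembling the channel.} By Lemma~\ref{lem:lex}, $Q_Y+Q_Z$ separates on $\cF$ for some $\gamma>0$. Since $I(U;V|W)=0$ on $\cF$, the expression $J_\lambda$ for the channel $(Y',Z')$ also separates on $\cF$ when $\kappa$ is small. Call this expression $J^1$. By Lemma~\ref{lem:lex} again, $J^0+\epsilon J^1$ separates on $\cP$ for small $\epsilon$. Up to the factor $1+\epsilon$, this is $J_\lambda$ for a mixture of the two channels. A small perturbation makes that channel regular and preserves separation.

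Let $p$ be the input law of $P^*$, and take a maximizer for any of the three problems. For $T(p)$, regard $W$ as constant. Reweight the values of $W$ while preserving the input law and $H(Y|W)-H(Z|W)$. The objective is linear along such changes, so we can delete values until at most $|\cX|+1$ remain. Then delete rows and columns for each $w$. This gives a maximizer $P\in\cP$ whose tables are subtables of the original ones.

In all three problems $J_\lambda(P)\ge J_\lambda(P^*)$. For the sum-rate, this is because the objective in \eqref{eq:sum} is at most $J_\lambda$, with equality at $P^*$. So $P\notin\cB$. By Theorem~\ref{thm:nec}, $X$ is a function of $(U,V,W)$ under $P$, and hence $P$ contains $\xi$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:card} for $n=3$}
We prove a more precise statement, which is also needed for larger $n$.

\begin{lemma}\label{lem:three}
There is a regular channel with inputs $\mathbb Z_3$, each of whose outputs is erased with a positive probability that does not depend on the input, such that the following holds for uniform $X$. Every maximizer with at most three rows and at most three columns has exactly three of each. After relabeling, its table is \eqref{eq:cyc}, and $p(x,x)>0.3$ for every $x$.
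\end{lemma}
A maximizer with fewer than three rows or fewer than three columns would, after deletions, contradict the lemma. So the lemma gives the case $n=3$.

\begin{proof}
Let $\delta>0$ be small, $L=\log(1/\delta)$ and $\theta=L^{-2}$. Define three noisy copies of $X$:
\begin{itemize}
\item $Y_0$ changes every symbol $x$ to $x+1$ with probability $\delta$;
\item $Y_1$ changes only $0$ to $1$, with probability $\delta$;
\item $Z_1$ changes only $1$ to $2$, with probability $\delta$.
\end{itemize}
With probability $1-\theta$ both receivers see $Y_0$, and otherwise they see $Y_1$ and $Z_1$. Both know which case occurs. Finally, each output is erased with probability $\delta^2$, and is replaced by a uniformly random unerased letter with probability $\delta^2$. This last step makes the channel regular, and it changes $J$ by $O(\delta^2L)$ uniformly.

When $X$ is a function of $(U,V)$, the chain rule gives
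\[
J=(1-\theta)\big(I(X;Y_0)-D_1\big)+\theta(\log3-D_2)+O(\delta^2L),
\]
where
\[
D_1=I(U;V|Y_0),\qquad D_2=I(U;X|Y_1)+I(V;X|Z_1)+I(U;V|X).
\]
The appendix gives a pmf with table \eqref{eq:cyc} for which $D_1=O(\delta^{5/4}L)$ and $D_2\le\delta L/6+O(\delta)$. Since $D_1,D_2\ge0$, every maximizer satisfies
\begin{equation}\label{eq:small}
D_1=o(\delta),\qquad D_2\le\big(\tfrac16+o(1)\big)\delta L .
\end{equation}

Suppose that the lemma fails along a sequence $\delta\to0$. Pass to a subsequence on which the table $\xi$ of the offending maximizer is fixed and $p(u,v)$ converges. In the limit, $I(U;V|X)=0$ by \eqref{eq:small}. So the cells with symbol $x$ and positive limiting probability form a nonempty rectangle $R_x\times C_x$.

Put $s_y(u)=\Pr(U=u|Y_0=y)$ and $s'_y(v)=\Pr(V=v|Y_0=y)$. Then $s_y(u)$ has a positive limit exactly when $u\in R_y$, and $s'_y(v)$ has one exactly when $v\in C_y$. Relative entropy dominates the squared Hellinger distance, so $D_1=o(\delta)$ gives
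\[
\Big|\sqrt{\Pr(u,v|Y_0=y)}-\sqrt{s_y(u)s'_y(v)}\Big|=o(\sqrt\delta)
\]
for every cell. This has two consequences:
\begin{align}
s_{x+1}(u)\,s'_{x+1}(v)&=\Theta(\delta)&&\text{for }(u,v)\in R_x\times C_x,\label{eq:a}\\
s_y(u)\,s'_y(v)&=O(\delta)&&\text{whenever }\xi(u,v)\ne y.\label{eq:b}
\end{align}
By \eqref{eq:a}, the numbers $s_{x+1}(u)$, $u\in R_x$, are all of the same order. So for each $x$ one of the following holds.
\begin{itemize}
\item $R_x\subseteq R_{x+1}$. Then $s'_{x+1}(v)=O(\delta)$ for $v\in C_x$.
\item $R_x\cap R_{x+1}=\emptyset$. Then $s'_{x+1}(v)/\delta\to\infty$ for $v\in C_x$, and \eqref{eq:b} gives $\xi=x+1$ on $R_{x+1}\times C_x$.
\end{itemize}
Symmetrically, either $C_x\subseteq C_{x+1}$, or these sets are disjoint and $\xi=x+1$ on $R_x\times C_{x+1}$.

We claim that $R_x\subseteq R_{x+1}$ implies $R_{x-1}\subseteq R_x$. If not, then $\xi=x$ on $R_x\times C_{x+2}$, because $x-1=x+2$. There are two cases.
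\begin{itemize}
\item If $C_{x+1}\cap C_{x+2}=\emptyset$, then $\xi=x+2$ on $R_{x+1}\times C_{x+2}$, which contains $R_x\times C_{x+2}$.
\item If $C_{x+1}\subseteq C_{x+2}$, then $R_x\times C_{x+1}$ lies both in $R_x\times C_{x+2}$ and in $R_{x+1}\times C_{x+1}$, where $\xi=x+1$.
\end{itemize}
Both cases are contradictory, which proves the claim.

So a single inclusion among the $R_x$ forces $R_1\subseteq R_2$. In that case $\Pr(V\in C_1|X=2)=O(\delta)$, and hence $\Pr(V\in C_1|Z_1=2)=O(\delta)$. On the other hand, $\Pr(V\in C_1|X=1)\to1$. Therefore
\[
I(V;X|Z_1)\ge\frac\delta3\,D\big(p_{V|X=1}\,\|\,p_{V|Z_1=2}\big)\ge\big(\tfrac13-o(1)\big)\delta L,
\]
contrary to \eqref{eq:small}. In the same way, an inclusion among the $C_x$ forces $C_0\subseteq C_1$, and then $I(U;X|Y_1)\ge(\frac13-o(1))\delta L$.

Thus the $R_x$ are pairwise disjoint, and so are the $C_x$. As there are at most three rows and three columns, we can label them so that $R_x=C_x=\{x\}$. The disjoint cases above give the table \eqref{eq:cyc}, and $p(x,x)\to1/3$. This contradicts the choice of the sequence.
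\end{proof}

\subsection{Proof of Theorem \ref{thm:card} for $n\ge4$}
Put $k=n-2$ and split the input $0$ into $k$ symbols, so that $\cX=\{0_1,\dots,0_k,1,2\}$. Let $\bar X\in\mathbb Z_3$ be the unsplit symbol. When $X=0_i$, call $i$ the \emph{label}. Choose $p$ so that $\bar X$ is uniform and the label is uniform given $\bar X=0$. We will add weak outputs that split one row and one column of \eqref{eq:cyc} into $k$ parts each.

Let $\cP$ be the set of pmfs $p(u,v,x)$ with input law $p$ and with $U,V\in\{1,\dots,n\}$. Let $\cB$ be the closed subset in which some value of $U$ or of $V$ is unused. Let $J^0$ be $J$ for the channel of Lemma~\ref{lem:three} applied to $\bar X$, and let $\cF_0$ be its set of maximizers on $\cP$. Every law of $(U,V,\bar X)$ with uniform $\bar X$ extends to an element of $\cP$ by adding an independent label. So $\cF_0$ consists of the pmfs for which $(U,V,\bar X)$ is a maximizer of the ternary problem.

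Let $\cK$ be the set of functions $cI(U;Y')+c'I(V;Z')+c''$ on $\cP$, where $c,c'\ge0$, $c''\in\mathbb R$, and $Y',Z'$ are outputs of arbitrary channels from $X$. By mixing, $\cK$ is a convex cone.

\emph{Step 1: fixing the ternary maximizer.} Let $\bar t_U$ and $\bar t_V$ be the posteriors of $\bar X$. Enumerate as $G_1,G_2,\dots$ the functions $\E\psi(\ell(\bar t_U))$ and $\E\psi(\ell(\bar t_V))$, where $\ell$ has nonnegative rational coefficients. By \eqref{eq:pois}, they are uniform limits of elements of $\cK$. Let $\cF_m$ be the set of maximizers of $G_m$ on $\cF_{m-1}$, and put $\cF_\infty=\bigcap_m\cF_m$. This set is nonempty and compact, and membership in it depends only on the law of $(U,V,\bar X)$.

The law of $\bar t_U$ is the same throughout $\cF_\infty$. Indeed, by continuity $\E\psi(1+s\langle w,\bar t_U\rangle)$ is constant on $\cF_\infty$ for each $w$ and all small $s$. Its expansion in $s$ determines all moments of order at least two, and the mean is fixed.

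This law has at most three atoms. Otherwise, at a point of $\cF_\infty$, some nonzero function $\phi$ of $\bar t_U$ satisfies $\E[\phi|\bar X]=0$. Multiply the law of $(U,V,\bar X)$ by $1+\epsilon\phi$, for small $|\epsilon|$. The function $J^0$ is convex in $\epsilon$, the functions of $\bar t_U$ are linear, and the functions of $\bar t_V$ are convex. By induction, each of $J^0,G_1,G_2,\dots$ is maximal at $\epsilon=0$ and hence constant. So the perturbed laws stay in $\cF_\infty$, although the law of $\bar t_U$ changes. This is a contradiction. The same statements hold for $\bar t_V$.

By Corollary~\ref{cor:merge} and Lemma~\ref{lem:three}, at every point of $\cF_\infty$ the rows and columns fall into classes $U_0,V_0\in\mathbb Z_3$, with
\begin{equation}\label{eq:fact}
p(u,v,\bar x)=p_0(u_0,v_0)\,p(u|u_0)\,p(v|v_0)\,\mathbf 1\{\bar x=\xi(u_0,v_0)\}
\end{equation}
and $\xi$ as in \eqref{eq:cyc}. The laws of the posteriors determine $p_0$, since $p_0(x,x+1)=\Pr(U_0=x,\bar X=x+1)$ and $p_0(x+1,x)=\Pr(V_0=x,\bar X=x+1)$. So $p_0$ is the same throughout $\cF_\infty$. Conversely, every element of $\cP$ of the form \eqref{eq:fact} lies in $\cF_\infty$.

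The symbol $\bar X=0$ occupies the cells $(0,0)$, $(0,2)$ and $(2,0)$. Call their probabilities $\alpha$, $\beta$ and $\gamma$; all three are positive. Define $P^*\in\cF_\infty$ by splitting row $0$ into $k$ equally likely rows and column $0$ into $k$ equally likely columns. In the cells $(0,0)$ and $(2,0)$, the label is the index of the column. In the cell $(0,2)$, it is the index of the row.

\emph{Step 2: splitting the column.} With $t_V$ the posterior of $X$, consider
\[
\E\Big[\sum_{i=1}^k\psi\big(t_V(0_i)+Mt_V(2)\big)-k\,\psi\big(\bar t_V(0)/k+Mt_V(2)\big)\Big].
\]
The expectation of the subtracted term is constant on $\cF_\infty$. By \eqref{eq:pois}, this function is therefore a uniform limit on $\cF_\infty$ of elements of $\cK$.

In the column classes $1$ and $2$, the number $t_V(2)$ is a positive constant, so the bracket is $O(1/M)$. In class $0$ we have $t_V(2)=0$. Hence, as $M\to\infty$, the function converges uniformly on $\cF_\infty$ to
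\[
G'=(\alpha+\gamma)\big(\log k-H(\text{label}\,|\,V,\ V_0=0,\ \bar X=0)\big).
\]
Let $\cF'\ni P^*$ be the set of maximizers of $G'$ on $\cF_\infty$. It consists of the pmfs for which the label is a function of $V$ on $\{V_0=0,\bar X=0\}$.

\emph{Step 3: splitting the row.} Let $K'=\E\sum_it_U(0_i)^2$. By \eqref{eq:quad}, it is a uniform limit of elements of $\cK$.

Take a pmf in $\cF'$. Let $\nu$ be the law of the label given $V_0=0$ and $\bar X=0$. By \eqref{eq:fact}, this is also its law given $V_0=0$ and any row of class $0$ or $2$. For a row $u$ of class $0$, let $\mu_u$ be the law of the label given $U=u$ and $V_0=2$. Put $\mu=\E[\mu_U|U_0=0]$ and $\rho_j=\Pr(U_0=j)$. Then
\[
K'=\frac{\alpha^2\|\nu\|^2+2\alpha\beta\langle\nu,\mu\rangle+\beta^2\,\E[\|\mu_U\|^2|U_0=0]}{\rho_0}+\frac{\gamma^2\|\nu\|^2}{\rho_2}.
\]
Let $\pi$ be the uniform law on the labels, and write $\nu=\pi+d$. Since the label is uniform, $\beta\mu=\beta\pi-(\alpha+\gamma)d$. Substituting gives
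\[
K'=\text{constant}+\frac{\beta^2}{\rho_0}\,\E[\|\mu_U\|^2|U_0=0]-\Big(\frac{\alpha^2+2\alpha\gamma}{\rho_0}-\frac{\gamma^2}{\rho_2}\Big)\|d\|^2 .
\]
The last bracket is positive, because $\alpha,\rho_2>0.3$ and $\gamma<0.1$. So $K'$ is largest on $\cF'$ exactly when $\nu=\mu=\pi$ and every $\mu_u$ is a point mass, as happens for $P^*$.

Such a pmf has at least $k$ columns and at least $k$ rows of class $0$. It therefore has $n$ columns and $n$ rows in all. Hence $K'$ separates on $\cF'$.

\emph{Step 4: assembling the channel.} By approximation, some element of $\cK$ separates on $\cF'$. By Lemma~\ref{lem:lex} with $G=G'$, followed by approximation, some $K\in\cK$ separates on $\cF_\infty$.

The compact sets $\{P\in\cF_m\cap\cB:K(P)\ge K(P^*)\}$ decrease to the empty set. So $K$ separates on $\cF_m$ for some finite $m$. Applying Lemma~\ref{lem:lex} and approximating, with $G=G_m,\dots,G_1$ in turn, gives $K\in\cK$ that separates on $\cF_0$. One more application shows that $J^0+\epsilon K$ separates on $\cP$ for all small $\epsilon$.

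Write $K=cI(U;Y')+c'I(V;Z')+c''$. For small $\epsilon$, we can replace erasure events of probabilities $\epsilon c$ and $\epsilon c'$ by flagged copies of $Y'$ and $Z'$. This produces a channel with $J=J^0+\epsilon K-\epsilon c''$. A small perturbation makes it regular and preserves separation.

If this channel had a maximizer with fewer than $n$ rows or fewer than $n$ columns, deletions would give a maximizer in $\cB$. But $P^*$ has a strictly larger value of $J$ than every element of $\cB$. \hfill$\blacksquare$

\appendix[The comparison pmf in Lemma \ref{lem:three}]
Set $(\eta_0,\eta_1,\eta_2)=(\delta^{1/4},\delta^{3/4},\delta^{1/2})$ and $\eta'_x=\delta/\eta_x$. Given $X=x+1$, let $(U,V)$ equal $(x,x+1)$ with probability $\eta_x$, equal $(x+1,x)$ with probability $\eta'_x$, and equal $(x+1,x+1)$ otherwise. Denote this conditional law by $P_{x+1}$. The table is \eqref{eq:cyc}.

For a law $P$ of $(U,V)$ and any product law $Q$, the mutual information is at most
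\[
D(P\|Q)=\sum_{u,v}\big[P\log(P/Q)-P+Q\big].
\]
Each summand is at most $(P-Q)^2/Q$, and also at most $P\log(1/Q)+Q$. Fix $x$. Let $Q$ be the product law whose marginals give masses $\eta_x$ and $\eta'_x$ to $x$, mass $\delta^2$ to $x-1$, and the rest to $x+1$.

Given $Y_0=x+1$, the law of $(U,V)$ is $P=(1-\delta)P_{x+1}+\delta P_x$. The cells contribute as follows.
\begin{itemize}
\item On the three cells in the support of $P_{x+1}$, we have $|P-Q|=O(\delta)$ and $Q\ge\delta^{3/4}/2$. They contribute $O(\delta^{5/4})$.
\item At $(x,x)$, we have $Q=\delta$ and $P=\delta(1-O(\delta^{1/4}))$. This cell contributes $O(\delta^{3/2})$.
\item On the five cells in row or column $x-1$, we have $P\le\delta^{5/4}$ and $\delta^4\le Q\le\delta^2$. They contribute $O(\delta^{5/4}L)$.
\end{itemize}
Hence $D_1=O(\delta^{5/4}L)$. The same calculation for $P=P_{x+1}$ gives $I(U;V|X)=O(\delta)$, with the cell $(x,x)$ now contributing $\delta$.

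Only the output $Y_1=1$ leaves $X$ uncertain. Let $m=p_{U|Y_1=1}=(p_{U|X=1}+\delta p_{U|X=0})/(1+\delta)$. Then
\[
I(U;X|Y_1)=\tfrac13D(p_{U|X=1}\|m)+\tfrac\delta3D(p_{U|X=0}\|m).
\]
The first divergence is at most $\log(1+\delta)$. Since $m(0)\ge\eta_0/(1+\delta)$ and $m(2)\ge\delta\eta_2/(1+\delta)$, the second is at most
\[
\log(1/\eta_0)+\eta_2L+\log(1+\delta)=L/4+O(1).
\]
So $I(U;X|Y_1)\le\delta L/12+O(\delta)$. Since $\eta'_1=\delta^{1/4}$, the same argument gives $I(V;X|Z_1)\le\delta L/12+O(\delta)$. Therefore $D_2\le\delta L/6+O(\delta)$.

\begin{thebibliography}{11}
\bibitem{Marton} K. Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.
\bibitem{GA} A. A. Gohari and V. Anantharam, ``Evaluation of Marton's inner bound for the general broadcast channel,'' arXiv:0904.4541.
\bibitem{NWG} C. Nair, Z. V. Wang and Y. Geng, ``An information inequality and evaluation of Marton's inner bound for binary input broadcast channels,'' arXiv:1001.1468.
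\bibitem{GEA} A. A. Gohari, A. El Gamal and V. Anantharam, ``On Marton's inner bound for the general broadcast channel,'' arXiv:1006.5166.
\bibitem{GNA} A. Gohari, C. Nair and V. Anantharam, ``On Marton's inner bound for broadcast channels,'' arXiv:1202.0898.
\bibitem{GLN} A. Gohari, Y. Liu and C. Nair, ``A conjecture regarding the optimizers of Marton's inner bound for the two-receiver broadcast channel,'' in \emph{Proc. IEEE ISIT}, 2025.
\bibitem{LH} Y. Liu and M. Huang, ``Counterexamples to the Markovity conjecture for the two-receiver broadcast channel,'' arXiv:2608.13170.
\bibitem{HLL} M. Huang, Y. Liu and Y. Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869.
\bibitem{AGN} V. Anantharam, A. Gohari and C. Nair, ``On the evaluation of Marton's inner bound for two-receiver broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
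\bibitem{FLRS} P. C. Fishburn, J. C. Lagarias, J. A. Reeds and L. A. Shepp, ``Sets uniquely determined by projections on axes II: Discrete case,'' \emph{Discrete Math.}, vol.~91, 1991.
\bibitem{HST} K. He, F. Sandomirskiy and O. Tamuz, ``Private private information,'' arXiv:2112.14356.
\end{thebibliography}
\end{document}
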